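\documentclass[preprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{A Long-distance Entanglement Rate Guaranteed by the Hong-Ou-Mandel Dip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deployed quantum networks test their links by Hong-Ou-Mandel (HOM) interference of laser light. Here we prove that this measurement guarantees a rate of distillable entanglement. The guarantee is a closed formula in the Fourier transform of the dip. It applies to single-photon heralding without phase stabilization, at every herald rate, and under arbitrary stationary fluctuations of phase, polarization and transmission. It is asymptotically optimal at high flux and at low visibility. For an exponential dip of 47\% visibility it is within a factor of three of optimal at all rates. At that visibility, which has been reported over 158 km of deployed fiber, the guaranteed yield for weak excitation approaches 0.886 ebits per herald. Phase-insensitive pairing protocols yield at most 0.202.
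\end{abstract}

\maketitle

\section{Introduction}

A quantum internet must deliver entanglement between distant memories~\cite{Kimble}. Over long fibers the fastest established method heralds it with one photon detected at a middle station~\cite{Cabrillo,DLCZ}, so that the rate follows the transmission of one arm. Running such a link as a network service requires (i) a simple test of the link, (ii) a guarantee that converts the test into an entanglement rate, and (iii) tolerance to field noise of unknown statistics.

Du \emph{et al.}~\cite{Du} met the first requirement over 158 km. They observed Hong-Ou-Mandel (HOM) interference~\cite{HOM} between two frequency converters with visibility $\V=47\%$, where the limit for phase-randomized lasers is 50\%. They doubled this zero-delay value, compared it with entanglement thresholds, and estimated a two-photon rate of $4\times10^{-4}\,{\rm s}^{-1}$. They listed network-wide phase stabilization among the additions needed to entangle memories. Decoy intensities make the inference of a single-photon visibility rigorous~\cite{Yuan,Navarrete,Aragoneses}, but they do not give the rate of a single-photon link.

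Three approaches to the optical phase are known. The first measures it, as in recent long-distance experiments~\cite{Liu,Lu}, in shot-noise-limited tracking~\cite{Bayes}, and in the post-processing of twin-field key distribution~\cite{TF}. The second cancels it by pairing two heralds~\cite{EPL,Kalb,Async}, which yields at most one quarter of an ebit per herald. The third processes many pairs together. This is efficient when the phase is constant~\cite{BRS,Czech}. For drifting phases the capacity is a many-body entropy rate that depends on the full law of the noise, and it has been studied for particular models~\cite{DArrigo,PV} (see also Ref.~\cite{Wiseman} on laser beams). An HOM test supplies only one two-time correlation function.

This work shows that this one function is enough. We derive an explicit entanglement rate that holds for every passive noise consistent with the measured dip, and we prove converses showing how little it can be improved. To our knowledge no such guarantee was known. The argument adapts the use of linear prediction in classical fading channels~\cite{Viterbi,LS,SH} to the case where the earlier signals stay in quantum memory. Low-order correlators have been used before to bound entanglement and capacities in other settings~\cite{Cramer,MS}. Our results are theoretical, and all experimental numbers are taken from Ref.~\cite{Du}.

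\section{Dip-Certified Entanglement Paradigm}

The service has three steps. Alice and Bob first send laser light to the middle station, Charlie, who records the dip. They then send weak signals entangled with their memories, and Charlie announces the time and port of each click. Finally they distill the heralded pairs together. Charlie may also announce clicks from laser light that stays on as a reference. No step uses optical feedback.

Let $\rho_T$ be the state of the heralded pairs and the public record after a run of duration $T$. Our figure of merit is
\begin{equation}
E=\liminf_{T\to\infty}E_D(\rho_T)/T .
\end{equation}
Here $E_D$ is the number of ebits per run that local operations and classical communication can distill from many independent runs. Memories and local operations are taken to be ideal.

\section{Implementation on a Three-Node Link}

\subsection{Converters and Fibers}

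We assume that both arms are linear and passive, with fluctuations that do not depend on the light sent. A photon from node $j\in\{A,B\}$ that reaches Charlie at time $t$ has amplitude $\sqrt{\eta_j}X_j(t)$. Here $\eta_j$ is the peak transmission, including detection. The vector $X_j(t)$ describes polarization and any other unresolved modes, and $\|X_j\|\le1$. Define
\begin{equation}
a=\|X_A\|^2,\quad b=\|X_B\|^2,\quad I=\tfrac12(a+b),\quad z=\langle X_A,X_B\rangle .
\end{equation}
The process $(a,b,z)$ is stationary and mean-square continuous. Since the link is unlocked, its law is invariant under $z\to e^{i\theta}z$ for constant $\theta$. It need not be Gaussian, Markovian or ergodic.

\subsection{Measurement: The HOM Dip}

With continuous lasers of equal peak flux, the beamsplitter outputs have intensities $I\pm\re z$, in units of that flux. The same-port and cross-port correlations are therefore
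\begin{equation}
G_\pm(\tau)=\E[I(t)I(t+\tau)]\pm\tfrac12k(\tau),\qquad
k(\tau)=\re\E[z(t+\tau)\bar z(t)] .
\end{equation}
The station thus measures $k=G_+-G_-$. We set $\V=k(0)/2$. For steady intensities ($a=b=1$), $G_-=1-k/2$ is the usual dip and $\V$ is its visibility. We assume that $k$ is integrable and define the \emph{dip spectrum}
\begin{equation}
S(\nu)=\int k(\tau)e^{-2\pi i\nu\tau}d\tau .
\end{equation}
It is even, bounded and nonnegative, with $\int S\,d\nu=2\V$.

\subsection{Heralds and Reference Light}

In each of $W$ slots per second, node $j$ prepares the memory-photon state $\sqrt{1-p_j}\ket0\ket{\rm vac}+\sqrt{p_j}\ket1\ket{\rm photon}$. The arms are balanced so that $\eta_Ap_A(1-p_B)=\eta_Bp_B(1-p_A)=r/2W$. We work in the long-distance limit of small $\eta_j$ and large $W$, in which clicks are Poissonian given the noise.

A \emph{good} herald comes from a slot with one excitation. Its amplitude is proportional to $\ket{10}X_A\pm\ket{01}X_B$, and the nodes remove the known sign. Good heralds then occur at rate $rI(t)$. They leave the state $\sigma(t)/I(t)$, where
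\begin{equation}
\sigma=\frac12\begin{pmatrix}a&\bar z\\ z&b\end{pmatrix}
\quad\text{in the basis }\ket{\bar0}=\ket{10},\ \ket{\bar1}=\ket{01}.
\label{eq:sigma}
\end{equation}
Given the noise, different pairs are independent.

\emph{False} heralds leave $\ket{11}$ or $\ket{00}$, as after a double excitation or a dark count in an empty slot. Let $R$ be the mean rate of all heralds and $w$ the false fraction. Let $d=H(Z_A|Z_B)$ be the conditional entropy of the two memory bits for a randomly chosen herald. Fano's inequality gives $d\le h(w)$, where $h$ is the binary entropy. For steady intensities and double excitations only, $d=\frac{1+w}{2}h\big(\frac{2w}{1+w}\big)$.

The optional reference light has total peak flux $J\ge0$. It experiences the same $(a,b,z)$ and is counted separately from the signal. Charlie dithers the relative phase, so that each reference click has a known, independent, uniform phase $\vartheta$. The two ports then click at rates $\frac J2[I\pm\re(ze^{-i\vartheta})]$. Any known phase imprinted on a herald is undone in the memory.

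\subsection{Guaranteed Entanglement Service}

Define the convex, increasing function
\begin{equation}
\phi(x)=1-h\Big(\frac{1+\sqrt x}{2}\Big)=\frac1{\ln2}\sum_{n\ge1}\frac{x^n}{2n(2n-1)},\qquad0\le x\le1 .
\label{eq:phi}
\end{equation}
It satisfies $x/(2\ln2)\le\phi(x)\le x$. Both theorems below are proved in the Supplementary Materials.

\begin{theorem}
For all $r>0$ and $J\ge0$, every link with dip spectrum $S$ satisfies
\begin{equation}
E\ \ge\ r\,\phi(x)-Rd,\qquad
x=2\V-\frac2r\int\ln\Big[1+\frac{2rS(\nu)}{4+JS(\nu)}\Big]d\nu .
\label{eq:main}
\end{equation}
\end{theorem}

The term $Rd$ is the cost of correcting false heralds, which is also present in a locked link. The noise enters the first term only through $x$, and $0<x<2\V$ whenever there is a dip. The doubled visibility used in Ref.~\cite{Du} is the high-flux limit of $x$. The integral is the correction for the finite width of the dip.

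The dip need not be fitted. Take bounded real filters $f,g$ of compact support, with $f(\tau)=0$ for $\tau\le0$, and put $F=f+g$. The proof shows that $x$ may be replaced by
\begin{equation}
x_{f,g}=2\!\int\! Fk-\iint\! F(\tau)F(\tau')k(\tau-\tau')\,d\tau d\tau'-\frac2r\!\int\! f^2-\frac4J\!\int\! g^2
\label{eq:filter}
\end{equation}
whenever this number is nonnegative. For $J=0$, $g$ is omitted. Equation~(\ref{eq:filter}) is affine in the measured histogram, so for filters fixed in advance the error bars of the histogram carry over directly.

\subsection{Optimality of the Guarantee}

To isolate the effect of the noise, suppose there are no false heralds. Write $E_0=r\phi(x)$, and let $E_*$ be the infimum of $E$ over all noises with the given dip. No guarantee based on the dip can exceed $E_*$, and Theorem 1 says that $E_0\le E_*$.

\begin{theorem}
(a) For every dip, $E_*\le r\phi(2\V)$. Hence $E_0/E_*\to1$ as $r+J\to\infty$.

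(b) For $k(\tau)=2\V e^{-\gamma|\tau|}$ and $J=0$, we have $E_*\le(2\ln2/\V)E_0$ at every $r$.

(c) Let $J=0$ and $S=2\V S_0$ with $S_0=|\hat u|^2$. Here $u$ is real and continuous, $\int u^2=1$, and $u(t)=O(t^{-2})$. If $\V\to0$ with $\mu=r\V$ fixed, then $E_0$ and $E_*$ both tend to
\begin{equation}
\frac1{\ln2}\int\big[\mu S_0-\ln(1+\mu S_0)\big]d\nu .
\label{eq:viterbi}
\end{equation}
\end{theorem}

Part (a) shows that $\phi$ cannot be replaced by a larger function. Part (c) covers Gaussian dips and every ratio $\mu S_0$ of flux to bandwidth, so the logarithm and its constants are also sharp. Equation~(\ref{eq:viterbi}) has the form of Viterbi's capacity for a classical fading channel~\cite{Viterbi,SH}. At $\V=47\%$ the factor in part (b) is 2.95.

\section{Long-Distance Entanglement Service}

We first compare with pairing~\cite{EPL,Kalb,Async}, for steady intensities and $J=0$. Two good heralds pass the parity check with probability $1/2$ and leave a pair with coherence at most $2\V$. Pairing followed by optimal distillation of each such pair therefore yields at most $\phi(4\V^2)/4$ ebits per good herald. At $\V=47\%$ this is below 0.202. As $w\to0$ and $r\to\infty$, Eq.~(\ref{eq:main}) gives $\phi(0.94)=0.886$, about 4.4 times more.

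The advantage starts at a few heralds per coherence time. For the exponential dip,
\begin{equation}
x=2\V\,\frac{\sqrt{1+y}-1}{\sqrt{1+y}+1},\qquad y=\frac{2\V r}{\gamma}.
\label{eq:exp}
\end{equation}
At $\V=47\%$ and $r=3.2\gamma$ we have $\phi(x)>0.22$. This already exceeds the yield of pairing at any rate.

Pairing also removes double excitations, so the gain per slot is smaller than the gain per herald. For equal arms, $R=2W\eta p$ and $w=p$. Pairing gives at most $\frac12W\eta\,p(1-p)^2\phi(4\V^2)\le0.060\,W\eta$. At high flux and $p=0.11$, Eq.~(\ref{eq:main}) gives more than $0.085\,W\eta$. When both $r$ and $J$ are far below the bandwidth of the dip, the term $Rd$ can make our bound trivial, and pairing remains preferable.

\subsection{Application to the 158 km Link}

Reference~\cite{Du} reports arm losses of 36.0 dB and 28.3 dB and a repetition rate of 100 kHz. Its continuous-wave dip has $\V=48\%$ and a Gaussian linewidth parameter of 453 kHz. Taking zero mean detuning, $S$ is Gaussian with standard deviation $s=0.641$ MHz. Heralds are sparse on this link, so reference light is needed. We take $J=66$ MHz, one hundred times the flux of that measurement.

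Using $\ln(1+y)\le y$ and $4S/(4+JS)\le\sqrt{S/J}$, we obtain
\begin{equation}
x\ge2\V-\big(\sqrt{8\pi}\,2\V s/J\big)^{1/2}>0.743,\qquad\phi(x)>0.63 .
\end{equation}
This estimate corresponds to $f=0$ in Eq.~(\ref{eq:filter}). It uses only the mean herald rate, so it also applies to pulsed sources.

The choice $p_A=0.129$, $p_B=0.0246$ gives $r\approx6.3\,{\rm s}^{-1}$, $R\approx6.9\,{\rm s}^{-1}$ and $d\approx0.327$. The guaranteed rate is about 1.7 ebits per second. An ideal two-photon protocol with a linear-optical Bell measurement gives $W\eta_A\eta_B/2=0.019\,{\rm s}^{-1}$ on the same fibers. Both figures assume ideal emission and conversion and no dark counts, so neither is a prediction for the existing hardware. The scaling advantage of single-photon heralding is well known. The new point is that the rate holds without a lock, for every noise that has this dip.

\section{Conclusion}

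We have turned the HOM test into a guarantee on the entanglement rate of an unlocked single-photon link. The guarantee needs no statistical model of the noise. It is asymptotically optimal in two limits, and at high flux it exceeds the yield per herald of pairing by more than a factor of four.

The result does not extend the measured distance or raise the raw visibility of Ref.~\cite{Du}. It assumes linear, passive, stationary arms, and the rate is reached by asymptotic distillation with ideal memories. Finding short, efficiently decodable protocols that approach Eq.~(\ref{eq:main}) is the next step toward its use in a repeater.

\begin{thebibliography}{99}
\bibitem{Kimble} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{Cabrillo} C. Cabrillo, J. I. Cirac, P. Garc\'ia-Fern\'andez, and P. Zoller, Phys. Rev. A \textbf{59}, 1025 (1999).
\bibitem{DLCZ} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature \textbf{414}, 413 (2001).
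\bibitem{Du} D. Du \emph{et al.}, A Long-distance Quantum-capable Internet Testbed, arXiv:2101.12742.
\bibitem{HOM} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{Yuan} X. Yuan, Z. Zhang, N. L\"utkenhaus, and X. Ma, arXiv:1609.06799.
\bibitem{Navarrete} \'A. Navarrete, W. Wang, F. Xu, and M. Curty, arXiv:1710.08495.
\bibitem{Aragoneses} A. Aragoneses \emph{et al.}, arXiv:1806.05012.
\bibitem{Liu} W.-Z. Liu \emph{et al.}, arXiv:2602.08472.
\bibitem{Lu} B.-W. Lu \emph{et al.}, Science \textbf{391}, 592 (2026).
\bibitem{Bayes} G.-C. Liu \emph{et al.}, arXiv:2604.21388.
\bibitem{TF} W. Li \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 250802 (2023).
\bibitem{EPL} E. T. Campbell and S. C. Benjamin, Phys. Rev. Lett. \textbf{101}, 130502 (2008).
\bibitem{Kalb} N. Kalb \emph{et al.}, Science \textbf{356}, 928 (2017).
\bibitem{Async} C.-L. Li, H.-L. Yin, and Z.-B. Chen, arXiv:2401.05732.
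\bibitem{BRS} S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Rev. Mod. Phys. \textbf{79}, 555 (2007).
\bibitem{Czech} M. Czechlewski, A. Grudka, S. Ishizaka, and A. W\'ojcik, Phys. Rev. A \textbf{80}, 014303 (2009).
\bibitem{DArrigo} A. D'Arrigo, G. Benenti, and G. Falci, New J. Phys. \textbf{9}, 310 (2007).
\bibitem{PV} M. B. Plenio and S. Virmani, Phys. Rev. Lett. \textbf{99}, 120504 (2007).
\bibitem{Wiseman} H. M. Wiseman, arXiv:2512.01230.
\bibitem{Viterbi} A. J. Viterbi, IEEE Trans. Inf. Theory \textbf{13}, 414 (1967).
\bibitem{LS} A. Lapidoth and S. Shamai, IEEE Trans. Inf. Theory \textbf{48}, 1118 (2002).
\bibitem{SH} V. Sethuraman and B. Hajek, IEEE Trans. Inf. Theory \textbf{51}, 3102 (2005).
\bibitem{Cramer} M. Cramer, M. B. Plenio, and H. Wunderlich, Phys. Rev. Lett. \textbf{106}, 020401 (2011).
\bibitem{MS} C. Macchiavello and M. F. Sacchi, arXiv:1611.02857.
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
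\bibitem{Rains} E. M. Rains, Phys. Rev. A \textbf{60}, 179 (1999).
\bibitem{YJ} M. C. Yovits and J. L. Jackson, IRE Nat. Conv. Rec., part 4, 193 (1955); J. Snyders, IEEE Trans. Inf. Theory \textbf{18}, 574 (1972).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{Coles} P. J. Coles, Phys. Rev. A \textbf{85}, 042103 (2012).
\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large\bfseries Supplementary Materials\end{center}

\section{Methods}

We write $H$ for entropy, $D$ for relative entropy and $\mathcal I$ for mutual information, all in bits. Besides data processing and convexity, we use the following results.

\paragraph{Distillation bounds.} Every state obeys $E_D(\rho)\ge H(B)-H(AB)$~\cite{DW}. It also obeys $E_D(\rho)\le D(\rho\|\omega)$ for every separable $\omega$~\cite{Rains}. With a public classical record, both bounds are averaged over the record.

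\paragraph{Causal filtering.} Let $P\ge0$ be even, bounded and integrable, and let $N>0$. The Yovits-Jackson formula~\cite{YJ} states that
\begin{equation}
\inf_f\int\big[|1-\hat f|^2P+N|\hat f|^2\big]d\nu=N\int\ln(1+P/N)\,d\nu ,
\label{eq:YJ}
\end{equation}
where $f$ ranges over the real functions in $L^2(0,\infty)$.

\paragraph{Poisson sums.} For a Poisson process $\Pi$ of intensity $\lambda(t)$, the Mecke formula~\cite{LP} reads $\E\sum_{t\in\Pi}\Psi(t,\Pi\setminus\{t\})=\int\lambda(t)\,\E\Psi(t,\Pi)\,dt$.

\section{Derivation of the Guaranteed Rate}

\subsection{Reduction to Single Pairs}

Let $\Delta$ dephase all of Alice's memories in the basis $\ket0,\ket1$. For each record we use the standard decomposition (see, e.g., Ref.~\cite{Coles})
\begin{equation}
H(B)-H(AB)=D(\rho\|\Delta\rho)-H(Z_A|B)\ge D(\rho\|\Delta\rho)-H(Z_A|Z_B),
\end{equation}
where $Z_A$ and $Z_B$ now denote whole bit strings. Conditional entropy is subadditive and concave, so the last term averages to at most $RTd$.

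Consider the channel that identifies the false pairs and discards them together with their time stamps. It commutes with $\Delta$ and cannot increase $D$. It is used only in the analysis and need not be local. Hence
\begin{equation}
E_D(\rho_T)\ge C_T-RTd,\qquad C_T=\E\,D(\varrho\|\Delta\varrho),
\label{eq:CT}
\end{equation}
where $\varrho$ is the state of the good pairs, given their times $t_1<\dots<t_n$ and the reference record. Without false heralds $E_D(\rho_T)=C_T$, because $\Delta\varrho$ is separable.

Treat pair $j$ as a qubit $Q_j$ with basis $\ket{\bar0},\ket{\bar1}$. Let $\Delta_j$ dephase it, and let $\Delta_{>j}$ and $\Delta_{\ge j}$ dephase the indicated sets of qubits. Telescoping the entropies gives
\begin{equation}
D(\varrho\|\Delta\varrho)=\sum_jD(\Delta_{>j}\varrho\|\Delta_{\ge j}\varrho)\ge\sum_jD(\varrho_{\le j}\|\Delta_j\varrho_{\le j}).
\label{eq:chain}
\end{equation}
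The inequality follows by tracing out the later qubits.

\subsection{A Bound from Two Moments}

Let $\alpha x-\beta$ be the tangent to $\phi$ at a point of $[0,1)$. Since $\phi$ is convex and increasing with $\phi(0)=0$, we have $\alpha,\beta\ge0$.

\begin{lemma}
Let $Z$ be a Hermitian unitary, and let $O$ be Hermitian with $ZOZ=-O$. For every state $\rho$,
\[
D\big(\rho\,\big\|\,\tfrac12(\rho+Z\rho Z)\big)\ge\alpha\Tr\rho(2O-O^2)-\beta .
\]
\end{lemma}

\begin{proof}
Measure $O$. If the outcome $o$ has probability $p(o)$ in $\rho$, it has probability $p(-o)$ in $Z\rho Z$. Write $p=q(1+c)$, where $q(o)=[p(o)+p(-o)]/2$. Then $c$ is odd and $|c|\le1$. By data processing, the relative entropy is at least
\[
\sum_oq(1+c)\log_2(1+c)=\sum_oq\,\phi(c^2)\ge\alpha\sum_oqc^2-\beta .
\]
The equality comes from averaging the terms at $o$ and $-o$. Finally, $\Tr\rho(2O-O^2)=\sum_oq(2co-o^2)\le\sum_oqc^2$.
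\end{proof}

\subsection{An Operator-Valued Predictor}

Put $s_j=2\ket{\bar0}\bra{\bar1}$ on $Q_j$. By Eq.~(\ref{eq:sigma}),
\begin{equation}
\Tr\sigma s=z,\qquad\tfrac12(ss^\dagger+s^\dagger s)=2 .
\label{eq:s}
\end{equation}
To a reference click at time $t_i'$ in port $\pm$, assign the number $\xi_i=\pm2e^{i\vartheta_i}$. Then $|\xi_i|^2=4$. Given the noise, the mean sum of the $\xi_i$ per unit time is $2J\,\E_\vartheta[e^{i\vartheta}\re(ze^{-i\vartheta})]=Jz$.

Take $f,g$ as in Eq.~(\ref{eq:filter}), supported in $[-t_0,t_0]$. Define
\begin{align}
L(t)&=\frac1r\sum_jf(t-t_j)s_j+\frac1J\sum_ig(t-t'_i)\xi_i,\\
O_j&=\ket{\bar1}\bra{\bar0}_j\otimes L(t_j)+\ket{\bar0}\bra{\bar1}_j\otimes L(t_j)^\dagger .
\end{align}
Because $f$ is causal, $L(t_j)$ acts only on earlier qubits. Thus $O_j$ acts on $Q_{\le j}$ and anticommutes with the Pauli operator $Z_j$. Its square is $\ket{\bar1}\bra{\bar1}\otimes LL^\dagger+\ket{\bar0}\bra{\bar0}\otimes L^\dagger L$.

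Fix the noise, and let $\langle\cdot\rangle$ average over the clicks and the quantum state. Set $m=F*z$. The Mecke formula gives $\langle L\rangle=m$. In the second moment, terms from distinct clicks factorize and sum to $|m|^2$. Terms from a single click are bounded using Eq.~(\ref{eq:s}) and $I\le1$. Therefore
\begin{equation}
\tfrac12\langle LL^\dagger+L^\dagger L\rangle\le|m|^2+\frac2r\int f^2+\frac4J\int g^2 .
\label{eq:second}
\end{equation}
A stored pair thus adds half as much noise to the prediction as a measured photon.

Now apply the Mecke formula to the heralds in $[t_0,T-t_0]$. The intensity $rI$ multiplies the state $\sigma/I$, so
\begin{equation}
\Big\langle\sum_j(2O_j-O_j^2)\Big\rangle
=r\int_{t_0}^{T-t_0}\Big[2\re(\bar zm)-\tfrac12\langle bLL^\dagger+aL^\dagger L\rangle\Big]dt .
\end{equation}
Use $a,b\le1$ and Eq.~(\ref{eq:second}), and average over the noise. Since $F$ is real, $\E\re(\bar zm)=\int Fk$ and $\E|m|^2=\iint F(\tau)F(\tau')k(\tau-\tau')$. The average is therefore at least $r(T-2t_0)x_{f,g}$.

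Apply Lemma 1 to the corresponding terms of Eq.~(\ref{eq:chain}), and drop the other terms, which are nonnegative. The mean number of terms kept is at most $r(T-2t_0)$. Since $\alpha,\beta\ge0$,
\begin{equation}
C_T\ge r(T-2t_0)(\alpha x_{f,g}-\beta).
\end{equation}
Choosing the tangent at $x_{f,g}$ and using Eq.~(\ref{eq:CT}) gives $E\ge r\phi(x_{f,g})-Rd$.

\subsection{Optimal Filters}

By Parseval's identity,
\begin{equation}
x_{f,g}=2\V-\int\Big[|1-\hat f-\hat g|^2S+\frac2r|\hat f|^2+\frac4J|\hat g|^2\Big]d\nu ,
\end{equation}
so in particular $x_{f,g}<1$. This expression is continuous in $f,g\in L^2$, because $S$ is bounded. We may therefore optimize over all real $L^2$ filters with $f$ causal.

The choice $\hat g=(1-\hat f)JS/(4+JS)$ gives a real $g$. It reduces the integrand to $|1-\hat f|^2P+(2/r)|\hat f|^2$, with $P=4S/(4+JS)$. For $J=0$ the integrand already has this form. Equation~(\ref{eq:YJ}) with $N=2/r$ now shows that $\sup x_{f,g}=x$. Since $\phi$ is continuous, Theorem 1 follows. \qed

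\section{Worst-Case Noise Models}

Put $v=2\V$. All the noises below have $a=b=1$. Any process with $|z|\le1$ is then realized by $X_A=(1,0)$ and $X_B=(z,\sqrt{1-|z|^2})$. There are no false heralds and $\Delta\varrho$ is maximally mixed, so
\begin{equation}
E_D(\rho_T)=C_T=\E[n-H(\varrho)] .
\label{eq:exact}
\end{equation}
Announcing part of the noise can only increase this quantity, by concavity of $H$. A pair with known $z$ has entropy $1-\phi(|z|^2)$.

\subsection{High Flux}

Take $z(t)=\sqrt v\,e^{i(\theta+2\pi\nu t)}$, with $\theta$ uniform and $\nu$ drawn independently from the density $S/v$. This noise has the required dip. Announcing $\theta$ and $\nu$ gives $E\le r\phi(v)$.

The difference $v-x$ is at most $(2/r)\int\ln(1+rS/2)\,d\nu$. It is also at most $\int4S/(4+JS)\,d\nu$. Both integrands, including the prefactor $2/r$, are dominated by $S$. They vanish pointwise as $r\to\infty$ and $J\to\infty$, respectively. Hence $x\to v$, which proves Theorem 2(a).

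\subsection{Exponential Dip}

Here $S=2v\gamma/(\gamma^2+4\pi^2\nu^2)$, and $\int\ln(1+rS/2)\,d\nu=\sqrt{\gamma^2+vr\gamma}-\gamma$. This gives Eq.~(\ref{eq:exp}). Since $x=vy/(1+\sqrt{1+y})^2\ge vy/(4+2y)$, we have
\begin{equation}
E_0\ge\frac{v^2r^2}{4\ln2\,(2\gamma+vr)} .
\end{equation}

Take $z=\sqrt v\,e^{i\theta(t)}$, where $\theta$ is a Brownian phase with uniform initial value and increment variance $2\gamma|\tau|$. For fixed times, $n-H(\varrho)=\sum_j[1-H(Q_j|Q_{<j})]$, and the first term vanishes.

The qubits $Q_{<j}$ can be prepared from the path of $\theta$ up to $t_{j-1}$. Given that path, $Q_j$ has coherence $\sqrt v\,e^{-\gamma(t_j-t_{j-1})}$. By data processing and $\phi(x)\le x$, the $j$th term is at most $ve^{-2\gamma(t_j-t_{j-1})}$. Averaging over the exponential gaps gives $E\le vr^2/(r+2\gamma)$. Because $v\le1$, the ratio of the two bounds is at most $4\ln2/v$. This proves Theorem 2(b).

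\subsection{Low Visibility}

Here $rv=2\mu$ and $x=(2/r)\int[\mu S_0-\ln(1+\mu S_0)]\,d\nu$. By Eq.~(\ref{eq:phi}), $E_0$ tends to Eq.~(\ref{eq:viterbi}). It remains to construct noises that do no better.

\paragraph{The noise.} Put $\delta=\sqrt v$. Take independent uniform phases $\theta_l$ and an independent offset $U$ uniform on $[0,\delta)$. Define
\begin{equation}
z=\sqrt v\,\zeta,\qquad\zeta(t)=\sqrt\delta\sum_{l\in\mathbb Z}e^{i\theta_l}u(t-l\delta-U).
\end{equation}
This process is stationary, with spectrum exactly $vS_0$. The decay of $u$ gives $\sup|z|=O(v^{1/4})$, so $|z|\le1$ for small $v$. It also gives $\E|\zeta|^4=O(1)$.

Announce $U$, and let $\mathcal Q$ denote the qubits together with their times. The times are independent of the noise, so Eq.~(\ref{eq:exact}) gives
\begin{equation}
C_T\le rT\,\E\phi(|z|^2)-\mathcal I(\theta;\mathcal Q|U).
\label{eq:split}
\end{equation}
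Since $\phi(x)=x/(2\ln2)+O(x^2)$, the first term per unit time tends to $\mu/\ln2$.

\paragraph{Windows.} Cut the run into windows of length $\ell$. For each window, let $\theta_{\rm in}$ be the phases whose centers $l\delta+U$ lie inside it. Split $\zeta=\zeta_{\rm in}+\zeta_{\rm out}$ accordingly. Given $U$, these groups of phases are independent. The chain rule, data processing and stationarity then give
\begin{equation}
\mathcal I(\theta;\mathcal Q|U)\ge\lfloor T/\ell\rfloor\,\mathcal I_\ell,\qquad
\mathcal I_\ell=\mathcal I(\theta_{\rm in};\mathcal Q_{[0,\ell)}|U).
\label{eq:windows}
\end{equation}

\paragraph{A collective measurement.} Divide the window into $M$ equal bins. In each bin let $\Sigma_x$ and $\Sigma_y$ be $\sqrt v$ times the sums of the Pauli operators $X$ and $Y$. Measure $\Sigma_x$ with Kraus operators $(2\pi\epsilon^2)^{-1/4}e^{-(y_1-\Sigma_x)^2/4\epsilon^2}$. Then measure $\Sigma_y$ sharply, and add Gaussian noise of variance $\epsilon^2$ to obtain $y_2$. A Gaussian integral over $y_1$ gives the characteristic function
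\begin{equation}
\E e^{i(c_1y_1+c_2y_2)}=e^{-\epsilon^2|c|^2/2}\,
\E_\kappa\big\langle e^{i(c_1/2+\kappa)\Sigma_x}e^{ic_2\Sigma_y}e^{i(c_1/2-\kappa)\Sigma_x}\big\rangle ,
\end{equation}
where $\kappa$ is centered Gaussian with variance $1/4\epsilon^2$.

Given the noise, the operator and the state both factorize over the qubits. The second-order terms for one qubit are multiples of the identity and of $Z$, and $\Tr\sigma Z=0$. Each qubit therefore contributes
\[
1+iv(c_1\re\zeta+c_2\im\zeta)-\tfrac12v|c|^2+O(v^{3/2}).
\]
For fixed $c$ and $\kappa$, the error is uniform in the noise. The Poisson average of the product is
\[
\exp\Big\{2\mu\int_{\rm bin}\big[i(c_1\re\zeta+c_2\im\zeta)-\tfrac12|c|^2\big]dt+O(\sqrt v)\Big\}.
\]
Bounded convergence disposes of the average over $\kappa$. In the limit $v\to0$, the rescaled outcome $y=(y_1+iy_2)/(2\mu\sqrt{\ell/M})$ is thus the coefficient of $\zeta$ on the normalized indicator of the bin, plus independent circular Gaussian noise. The variance of that noise tends to $1/\mu$ as $\epsilon\to0$.

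\paragraph{Gaussian limit.} By the Lindeberg theorem, the bin coefficients of $\zeta_{\rm in}$ and $\zeta_{\rm out}$ converge to independent circular Gaussian vectors, for each value of $U/\delta$. Their covariances add up to the compression of $K$ to the bins. Here $K$ is the operator on $L^2[0,\ell]$ with kernel $k(t-t')/v$.

Mutual information is lower semicontinuous under weak convergence. In the Gaussian limit,
\[
\mathcal I(\zeta_{\rm in};y)=\mathcal I(\zeta_{\rm in},\zeta_{\rm out};y)-\mathcal I(\zeta_{\rm out};y|\zeta_{\rm in}).
\]
The last term is at most $\mu/\ln2$ times the mean energy of $\zeta_{\rm out}$ in the window. That energy is at most $\int|t|u^2dt<\infty$. Use Fatou's lemma for the average over $U$, and then let $\epsilon\to0$ and $M\to\infty$. This gives
\begin{equation}
\liminf_{v\to0}\mathcal I_\ell\ge\log_2\det(1+\mu K)-\frac\mu{\ln2}\int|t|u^2dt .
\end{equation}

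Let $e_j$ be an orthonormal eigenbasis of $K$. The eigenvalues are $\int|\hat e_j|^2S_0\,d\nu$, and $\sum_j|\hat e_j(\nu)|^2=\ell$. Jensen's inequality therefore gives $\ln\det(1+\mu K)\ge\ell\int\ln(1+\mu S_0)\,d\nu$. Insert this into Eqs.~(\ref{eq:split}) and (\ref{eq:windows}), and let $\ell\to\infty$. We obtain
\begin{equation}
\limsup_{v\to0}E_*\le\frac1{\ln2}\Big[\mu-\int\ln(1+\mu S_0)\,d\nu\Big].
\end{equation}
Since $\int S_0\,d\nu=1$, the right side is Eq.~(\ref{eq:viterbi}). Together with $E_0\le E_*$, this proves Theorem 2(c). \qed

\end{document}
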